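\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\bb{{\mathcal B}}
\def\ff{{\mathcal F}}
\def\pp{{\mathcal P}}
\def\TT{{\mathcal T}}
\def\fa{{\mathfrak{a}}}
\def\fn{{\mathfrak{n}}}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\d{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Radial variation on symmetric spaces]{Radial variation of harmonic functions
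on symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we solve Rudin's radial variation problem on all Riemannian symmetric spaces
of non-compact type. We show that a bounded real harmonic function, and more generally the Poisson
integral of a positive measure, has an integrable gradient along some geodesic ray.
The direction of the ray can be prescribed in the open Weyl chamber, and the good endpoints have full
Hausdorff dimension in every open subset of the Furstenberg boundary.
We then construct, on every space of rank at least two, a positive harmonic function whose variation
is infinite along every geodesic ray. Bourgain's theorem thus holds for bounded harmonic functions
in every rank, and for positive harmonic functions exactly in rank one.
\end{abstract}

\keywords{symmetric spaces, homogeneous groups, Poisson integrals, radial variation, Riesz products}


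\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to decide whether a harmonic function on a symmetric space must approach at least one of
its boundary values with finite variation. Theorems of Fatou type provide limits along almost every
geodesic ray of a suitable direction. We ask whether there is always one ray whose image under the
function has finite length.

Let us first describe the situation in the unit disc. Rudin \cite{Ru} constructed a bounded holomorphic
function $u$ for which
$$
\int_0^1|\nabla u(r\zeta)|\d r
$$
is infinite at almost every point $\zeta$ of the circle, and he asked whether this can happen at every point.
Bourgain \cite{Bo1,Bo2} proved that it cannot. The integral is finite at some points as soon as $u$ is
a bounded real harmonic function, or a positive one. His theorem was extended to half-spaces
by O'Neill \cite{ON}, to smooth domains of $\R^n$ by Havin and Mozolyako \cite{HM}, who obtain a set
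of good points of full dimension in every boundary ball, and to Lipschitz domains by M\"uller and Riegler \cite{MR}.
It is a theorem about real-valued functions: Jones \cite{Jo} had shown that it fails for bounded maps
with several components.

We consider the same problem on a Riemannian symmetric space $X$ of non-compact type.
Almost everywhere convergence of Poisson integrals on $X$ has long been understood, see
Stein \cite{St} and Sj\"ogren \cite{Sj}. For the variation we know of no earlier result
in higher rank, nor on complex hyperbolic space. The answer has two parts.
If $u$ is a bounded real harmonic function, or the Poisson integral of a positive measure, then in every
regular direction $|\nabla u|$ is integrable along a set of rays of full dimension (Theorem \ref{th:pos}).
If the rank of $X$ is at least two, there is a positive harmonic function with infinite variation along
every geodesic ray, whatever its origin and direction (Theorem \ref{th:neg}).
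So the two cases of Bourgain's theorem separate exactly when the rank exceeds one.

For the first part we keep Bourgain's idea, developed further in \cite{HM}, of integrating the variation
against a measure of Riesz product type built from the signs of the oscillations of $u$.
The difficulty is that a Poisson kernel of higher rank decays slowly in some directions, and in general has no
integrable radial majorant. We therefore build the product from compactly supported test functions alone.
Its partial densities vary so slowly that one moment of the Poisson kernel, of any positive order, is enough.

The second part rests on the following observation. Positive harmonic functions are mixtures
of Poisson transforms whose parameter $\lambda$ lies on a sphere. In higher rank, a displacement of $\lambda$
of size $\eps$ changes the shape of the kernel by $\eps$, but it changes the rate of decay along the relevant
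rays by only $\eps^2$. A single positive function can then record, with a small weight, a second real
component. We exploit this with tangential steps like those Nadirashvili \cite{Na} used to build complete bounded minimal surfaces.
Steps tangent to circles just fail to beat the decay, and we use the flatter curves $p^2+q^4=\mathrm{const}$.

Section \ref{sec:back} collects what we need about homogeneous groups, symmetric spaces and Poisson kernels.
Section \ref{sec:osc} deals with the oscillation of a positive measure on a homogeneous group.
We apply it to Poisson integrals in Section \ref{sec:pos}. The last section, which is independent of
Sections \ref{sec:osc} and \ref{sec:pos} except for its final corollary, contains the counterexample.

\section{Background and preliminary results}
\label{sec:back}

All functions are real-valued. The letters $c,C$ denote positive constants that may change from line to line.

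\subsection{Homogeneous groups}
\label{sec:homo}

Let $N$ be a simply connected nilpotent Lie group with automorphic dilations $(\delta_r)_{r>0}$ whose exponents are
all at least $1$, and let $Q$ be the sum of the exponents, see \cite{FS}. By \cite{HS} there is a homogeneous norm
with $|x^{-1}|=|x|$ and $|xy|\leq|x|+|y|$. Thus $d(x,y)=|x^{-1}y|$ is a left-invariant metric.
Balls $B(x,r)$ and Lipschitz constants on $N$ refer to this metric. Haar measure is bi-invariant, and we normalize it so that
$B(x,r)$ has measure $r^Q$.

Euclidean notions on $N$ refer to exponential coordinates, in which the group law is polynomial.
For $|h|\leq1$ the Euclidean length of $h$ is at most $C|h|$. In particular, a $C^1$ function supported in the unit ball
is Lipschitz, with a constant controlled by its $C^1$ norm.

\begin{notation}
For a continuous function $F$ on $N$, an integer $k$ and a compactly supported measure $\mu$, we write
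$$
F_k(x)=2^{kQ}F(\delta_{2^k}x),\qquad F[\mu](x)=\int_NF(x^{-1}\zeta)\d\mu(\zeta).
$$
With $F*\psi(x)=\int F(h)\psi(h^{-1}x)\d h$, we have $(F*\psi)_k=F_k*\psi_k$ and
\begin{equation}
\label{eq:conv}
(F*\psi)[\mu](x)=\int_NF(h)\,\psi[\mu](xh)\d h.
\end{equation}
\end{notation}

\subsection{Symmetric spaces and their geodesics}

We refer to \cite{He} for the structure theory. Let $X=G/K$ be a symmetric space of non-compact type with origin $o$,
where $G$ is connected and semi-simple with finite center. Let $G=NAK$ be an Iwasawa decomposition.
We identify the Lie algebra $\fa$ of $A$ with its dual by means of the Riemannian metric. Its dimension is the rank of $X$.
The roots of $\fa$ in the Lie algebra $\fn$ of $N$ are the positive ones, $\rho$ is half their sum counted with multiplicity,
and $\fa^+$ is the open chamber where they are all positive.

The group $S=NA$ acts simply transitively on $X$. In the coordinates $n\exp(h)o$, the Laplace--Beltrami operator is
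\begin{equation}
\label{eq:lap}
\Delta=\Delta_{\fa}-2\partial_\rho+\sum_{\beta>0}e^{2\beta(h)}\sum_iY_{\beta,i}^2,
\end{equation}
where the $Y_{\beta,i}$ are left-invariant vector fields on $N$ that form a basis of the root space of $\beta$.
\emph{Harmonic} means annihilated by $\Delta$. Since $X$ is homogeneous, the local Harnack inequality gives
\begin{equation}
\label{eq:harnack}
|\nabla u|\leq Cu
\end{equation}
for all non-negative harmonic $u$. In the same way, the interior gradient estimate and Poincar\'e's inequality give, for all harmonic $u$
and all $z\in X$,
\begin{equation}
\label{eq:interior}
\sup_{B_X(z,R)}|\nabla u|\leq C_R\int_{B_X(z,R+1)}|\nabla u|.
\end{equation}

Let $\bar N$ be the group opposite to $N$, and let $Z$ be the centralizer of $A$ in $K$. The Furstenberg boundary is
$\bb=G/ZA\bar N=K/Z$. We denote its base point by $b_0$, and give it a $K$-invariant Riemannian metric and the $K$-invariant
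probability measure $\omega$. The map $n\mapsto nb_0$ identifies $N$ with a dense open subset of $\bb$ of full measure.
For $H\in\fa^+$ and $b=\kappa b_0$ with $\kappa\in K$, the ray from $o$ to $b$ in the direction $H$ is
$$
\gamma_{b,H}(t)=\kappa\exp(-tH)o,\qquad t\geq0.
$$

\begin{lemma}
\label{lem:geod}
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item For $H\in\fa^+$, the distance from $\gamma_{nb_0,H}(t)$ to $n\exp(-tH)o$ is bounded for $t\geq0$, locally uniformly in $n\in N$.
\item For every unit speed geodesic ray $\gamma$ there are $n\in N$ and $h_1,H_1\in\fa$, $|H_1|=1$, such that
$\dist\bigl(\gamma(t),n\exp(h_1+tH_1)o\bigr)$ is bounded. If no root vanishes at $H_1$, this distance is $O(e^{-ct})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $H$ in the closure of $\fa^+$ and $g$ in a compact subset of $ZA\bar N$, the elements $\exp(tH)g\exp(-tH)$, $t\geq0$, are bounded.
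Taking $g=n^{-1}\kappa$, where $\kappa b_0=nb_0$, gives (i).

For (ii), write $\gamma(t)=g\exp(-tH)o$ with $g\in G$ and $H$ in the closure of $\fa^+$. By the Bruhat decomposition, $g=nwa\bar n$,
where $w\in K$ normalizes $A$. Hence
$$
\gamma(t)=nwa\exp(-tH)\,\bar n_t\,o,\qquad \bar n_t=\exp(tH)\bar n\exp(-tH).
$$
The elements $\bar n_t$ are bounded, and they tend exponentially fast to the identity if $H\in\fa^+$.
Take $h_1=\Ad(w)\log a$ and $H_1=-\Ad(w)H$.
\end{proof}

\subsection{Poisson kernels}
\label{sec:poisson}

For $z=go$, the Poisson kernel $\pp(z,\cdot)$ is the density of $g_*\omega$ with respect to $\omega$. It is smooth and positive on $X\times\bb$,
harmonic in $z$, and satisfies $\pp(\kappa z,\kappa b)=\pp(z,b)$ for $\kappa\in K$. The Poisson integral of a finite measure $\tilde\mu$ on $\bb$ is
$$
u(z)=\int_{\bb}\pp(z,b)\d\tilde\mu(b).
$$
By Furstenberg's theorem \cite{Fu}, every bounded harmonic function is the Poisson integral of $f\d\omega$ for some $f\in L^\infty(\bb)$.
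In rank one, every positive harmonic function is the Poisson integral of a finite positive measure, see \cite{GJT}.

On $N$ we write $\mathrm{d}\omega=P(\zeta)\d\zeta$. We use two classical facts from \cite[Chapters I and IV]{He}. The first is that
$P=c\,\Pi^{-1/2}$, where $\Pi$ is the polynomial $\Pi(\zeta)=\norm{\Ad(\zeta)v}^2$ and $v$ spans the top exterior power of the Lie algebra of $\bar N$.
The second, due to Harish-Chandra, is that $\int_NP^{\,t}<\infty$ for $t>1/2$.

Since $\pp$ is continuous and positive, $P(n\zeta)$ is comparable to $P(\zeta)$ for $n$ in a compact set.
As $P$ is integrable, it tends to $0$ at infinity. So $\Pi$ tends to infinity, and being a polynomial, it grows at least like a positive power of
$|\zeta|$ by the Tarski--Seidenberg theorem. Taking $t=3/4$, we obtain, for any given homogeneous norm on $N$,
\begin{equation}
\label{eq:moment}
\int_NP(\zeta)(1+|\zeta|)^{2\Gamma}\d\zeta<\infty\qquad\mbox{for all small }\Gamma>0.
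\end{equation}
As $\Pi$ is bounded below, all Euclidean derivatives of $P$ have at most polynomial growth.

\subsection{A family of kernels on the half-plane}
\label{sec:half}

This subsection is used only in Section \ref{sec:neg}. For $\sigma\geq1/2$ and $f$ bounded on $\R$, let
$$
E_\sigma f(\xi,y)=c_\sigma\int_{\R}\frac{y^{2\sigma}f(s)}{\bigl((\xi-s)^2+y^2\bigr)^{\sigma+1/2}}\d s,\qquad y>0,
$$
where $c_\sigma$ is chosen so that $E_\sigma1=1$. Direct differentiation shows that
\begin{equation}
\label{eq:ext}
\bigl((y\partial_y)^2-2\sigma y\partial_y+y^2\partial_\xi^2\bigr)E_\sigma f=0.
\end{equation}
The operator $E_\sigma$ multiplies $\cos j\xi$, $j>0$, by $k_\sigma(jy)$, where
\begin{equation}
\label{eq:bessel}
k_\sigma(\tau)=c_\sigma'\,\tau^\sigma\int_0^\infty e^{-\tau\cosh s}\cosh(\sigma s)\d s
\end{equation}
and $c_\sigma'$ is a positive smooth function of $\sigma$. The integral is the modified Bessel function of order $\sigma$.

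We fix the function
$$
g(\theta)=\cos\theta+\cos2\theta.
$$
Its two terms have no common zero. We write $\osc$ for the supremum minus the infimum.

\begin{lemma}
\label{lem:indep}
For each $\sigma\geq1/2$ there is $c>0$ such that, for all $\theta,a,b\in\R$,
$$
\osc_{1\leq\tau\leq2}\bigl(a\,E_\sigma g(\theta,\tau)+b\,\partial_\sigma E_\sigma g(\theta,\tau)\bigr)\geq c\,(|a|+|b|).
$$
\end{lemma}

\begin{proof}
By homogeneity and compactness, it suffices to show that the oscillation is not zero when $(a,b)\neq0$.
The function considered is $l(\tau)\cos\theta+l(2\tau)\cos2\theta$, where $l=ak_\sigma+b\,\partial_\sigma k_\sigma$.
As $\tau\to\infty$, \eqref{eq:bessel} gives
$$
k_\sigma(\tau)\sim c\,\tau^{\sigma-1/2}e^{-\tau},\qquad \partial_\sigma k_\sigma(\tau)/k_\sigma(\tau)=\log\tau+O(1).
$$
Hence $l(\tau)\neq0$ for large $\tau$, $l(\tau)\to0$ and $l(2\tau)/l(\tau)\to0$.
If our function were constant on $[1,2]$, it would be constant on $(0,\infty)$ by analyticity, and therefore zero.
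Dividing by $l(\tau)$ and letting $\tau\to\infty$ would give $\cos\theta=0$, and then $\cos2\theta=0$, which is impossible.
\end{proof}

\begin{lemma}
\label{lem:frozen}
Let $a$ be an $L$-Lipschitz function on $\R$ with $|a|\leq1$, let $\Lambda\geq L$, and put $f(\xi)=a(\xi)g(\Lambda\xi)$.
Uniformly for $\sigma$ in compact subsets of $[1/2,\infty)$,
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $|E_\sigma f(\xi,y)-f(\xi)|\leq C(\Lambda y)^{1/2}$,
\item $|E_\sigma f(\xi,y)-a(\xi)E_\sigma g(\Lambda\xi,\Lambda y)|\leq C(Ly)^{1/2}$,
\item $|E_\sigma f(\xi,y)|\leq C(y^{-1}+L)/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $E_\sigma$ has a moment of order $1/2$, of size $Cy^{1/2}$. So (i) and (ii) follow from
$|f(s)-f(\xi)|\leq C(\Lambda|s-\xi|)^{1/2}$ and $|a(s)-a(\xi)|\leq C(L|s-\xi|)^{1/2}$.
For (iii), integrate by parts: $g$ has a bounded primitive, and the derivative of the kernel has $L^1$ norm $C/y$.
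\end{proof}

\section{Oscillation of positive measures on $N$}
\label{sec:osc}

In this section, $N$ is any homogeneous group as in Section \ref{sec:homo}, and $\mu$ is a positive measure on $N$
with compact support and finite mass $\norm{\mu}$.

\subsection{Construction of the weights}

We measure oscillation with a whole class of test functions, as in Wilson's intrinsic square function \cite{Wi}.

\begin{definition}
Let $\TT$ be the set of $1$-Lipschitz functions $\psi$, supported in the closed unit ball, with $|\psi|\leq1$ and $\int\psi=0$.
The oscillation of $\mu$ at the point $x$ and the scale $2^{-k}$ is
$$
\Omega_k(x)=\sup_{\psi\in\TT}\psi_k[\mu](x)=\sup_{\psi\in\TT}\bigl|\psi_k[\mu](x)\bigr|.
$$
\end{definition}

By Fubini's theorem, $\int\Omega_k\leq\norm{\mu}$ for every integer $k$.

\begin{proposition}
\label{prop:weights}
Let $0<\eta\leq1/2$. There are positive functions $w_k$, $k\in\mathbb{Z}$, equal to $1$ for $k\leq0$, and a Radon measure $\nu$ whose support is $N$,
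such that
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item $2^{-\eta}\leq w_{k+1}/w_k\leq2^\eta$, and $\log w_k$ is $2^k$-Lipschitz;
\item $\sum_{k\geq0}\int_N\Omega_kw_k\leq C_\eta\norm{\mu}$;
\item $\nu\bigl(B(x,2^{-k})\bigr)\leq C2^{-kQ}w_k(x)$ for all $x\in N$ and $k\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\TT$ is compact for the uniform norm. Using a countable dense subset that contains $0$, we choose, for each $k\geq0$,
a measurable map $x\mapsto\psi^{k,x}\in\TT$ such that $\psi^{k,x}_k[\mu](x)\geq\Omega_k(x)/2$. For a small $\eps>0$, depending only on $\eta$ and $N$, define
\begin{equation}
\label{eq:rec}
w_{k+1}(\zeta)=w_k(\zeta)-\eps\int_N\psi^{k,x}_k(x^{-1}\zeta)\,w_k(x)\d x,\qquad k\geq0.
\end{equation}

\medskip

\noindent{\sl Proof of Property (i).}
Suppose that $w_k>0$ and that $\log w_k$ is $2^k$-Lipschitz. Then $w_{k+1}=(1-\eps\theta_k)w_k$, where
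$$
\theta_k(\zeta)=\int_N\psi^{k,x}_k(x^{-1}\zeta)\,\frac{w_k(x)}{w_k(\zeta)}\d x.
$$
The integrand vanishes unless $d(x,\zeta)\leq2^{-k}$, so $|\theta_k|\leq e$. If $d(\zeta,\zeta')\leq2^{-k}$, the integrands for $\zeta$ and $\zeta'$
vanish unless $d(x,\zeta)\leq2^{1-k}$, and they differ by at most $C2^{kQ}2^kd(\zeta,\zeta')$. Together with the bound on $|\theta_k|$, this shows that
$\theta_k$ is $C2^k$-Lipschitz. For small $\eps$ we get $2^{-\eta}\leq1-\eps\theta_k\leq2^\eta$, and the Lipschitz constant of $\log w_{k+1}$ is at most
$2^k+C\eps2^k\leq2^{k+1}$. Property (i) follows by induction.

\medskip

\noindent{\sl Proof of Property (ii).}
Integrating \eqref{eq:rec} against $\mu$ gives
$$
\frac{\eps}{2}\int_N\Omega_kw_k\leq\int_Nw_k\d\mu-\int_Nw_{k+1}\d\mu.
$$
Since $\mu$ and the $w_k$ are positive, the sum of the right-hand sides is at most $\norm{\mu}$.

\medskip

\noindent{\sl Construction of $\nu$ and proof of Property (iii).}
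Fix $x_0\in N$ and $k\geq0$. Let $\chi$ be a $2^k$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B(x_0,2^{-k})$ and to $0$ outside $B(x_0,2^{1-k})$.
For $j\geq k$, the cancellation of $\psi^{j,x}$ gives
$$
\Bigl|\int_N\psi^{j,x}_j(x^{-1}\zeta)\chi(\zeta)\d\zeta\Bigr|\leq2^{k-j}.
$$
This integral vanishes unless $d(x,x_0)\leq3\cdot2^{-k}$, in which case (i) gives $w_j(x)\leq e^32^{\eta(j-k)}w_k(x_0)$. As $\eta\leq1/2$,
$$
\sum_{j\geq k}\Bigl|\int_N\chi\,(w_{j+1}-w_j)\Bigr|\leq C\eps\,2^{-kQ}w_k(x_0).
$$
By (i), $\int\chi w_k$ is comparable to $2^{-kQ}w_k(x_0)$. If $\eps$ is small, the same is then true of $\int\chi w_j$, uniformly in $j\geq k$.
So a subsequence of the measures $w_j(x)\d x$ has a vague limit $\nu$, and $\int\chi\d\nu$ is comparable to $2^{-kQ}w_k(x_0)$.
The upper bound is (iii). The lower bound shows that the support of $\nu$ is $N$.
\end{proof}

We record how these properties will be used.

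\begin{lemma}
\label{lem:use}
Let $w_k$ and $\nu$ be as above, and put $I_i=\int\Omega_iw_i$.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item For all integers $i,k$ and all $h\in N$,
$$
\int_N\Omega_i(xh)\,w_k(x)\d x\leq C\,2^{\eta|k-i|}(1+2^k|h|)^{2\eta}\,I_i.
$$
\item Let $k\geq0$ and let $f,f^*\geq0$ be Borel functions such that $f(x)\leq f^*(x')$ whenever $d(x,x')<2^{-k}$. Then $\int f\d\nu\leq C\int f^*w_k$.
\item A Borel set of positive $\nu$-measure has Euclidean Hausdorff dimension at least $\dim N-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\geq0$ be the least integer with $2^{k-j}|h|\leq1$. By Proposition \ref{prop:weights}(i),
$$
w_k(x)\leq2^{\eta j}w_{k-j}(x)\leq e\,2^{\eta j}w_{k-j}(xh)\leq e\,2^{2\eta j}2^{\eta|k-i|}w_i(xh).
$$
Since $2^j\leq2(1+2^k|h|)$ and Haar measure is right-invariant, this gives (i).

For (ii), average the hypothesis over $x'\in B(x,2^{-k})$, integrate against $\nu$, and use Fubini's theorem and Proposition \ref{prop:weights}(iii).

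For (iii), let $D$ be a Euclidean ball of radius $2^{-k}$ with center in a fixed compact set. Points at $d$-distance less than $2^{-k}$ from $D$
lie in a Euclidean ball of radius $C2^{-k}$. Since $w_k\leq2^{\eta k}$, (ii) gives $\nu(D)\leq C2^{-k(\dim N-\eta)}$.
We conclude by the mass distribution principle.
\end{proof}

\subsection{Kernels with slow decay}

\begin{definition}
For $0<\Gamma\leq1$, let $\ff_\Gamma$ be the set of $F\in C^1(N)$ such that
$$
\int_NF=0,\qquad\int_N|F(x)|(1+|x|)^{2\Gamma}\d x\leq1,\qquad|\nabla F(x)|\leq(1+|x|)^{1/\Gamma},
$$
where $\nabla$ is the Euclidean gradient.
\end{definition}

No pointwise decay is required. Such kernels are nevertheless H\"older continuous in the mean: there is $\Gamma'\in(0,1]$, depending only on $\Gamma$ and $N$, such that
\begin{equation}
\label{eq:holder}
\int_N|F(xh)-F(x)|(1+|x|)^\Gamma\d x\leq C|h|^{\Gamma'},\qquad|h|\leq1,\ F\in\ff_\Gamma.
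\end{equation}
Indeed, for $R\geq2$ the integral over $|x|>R$ is at most $CR^{-\Gamma}$. The integral over $|x|\leq R$ is at most $CR^C|h|$, because the group law is polynomial.
It remains to take $R=2|h|^{-c}$ with $c$ small.

\begin{proposition}
\label{prop:kernel}
Let $0<\eta\leq\min(\Gamma,\Gamma')/4$, and let $w_k$ be given by Proposition \ref{prop:weights}. There is a constant $C$ such that, for every $F\in\ff_\Gamma$,
$$
\sum_{k\geq0}\int_N\bigl|F_k[\mu]\bigr|\,w_k\leq C\norm{\mu}.
$$
\end{proposition}

\begin{proof}
Fix a smooth function $\ffi$ of integral $1$, supported in $\{|x|\leq1/4\}$, and put $\psi=\ffi_1-\ffi$. Then $\psi\in C\TT$, and
$$
F=F*\ffi+\sum_{j\geq0}F*\psi_j
$$
with locally uniform convergence. We estimate the sum and the first term separately.

\medskip

\noindent{\sl Small scales.}
Let $l=\lfloor j/2\rfloor$ and write
$$
F*\psi_j=(F-F*\ffi_l)*\psi_j+F*(\ffi*\psi_{j-l})_l.
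$$
By \eqref{eq:holder}, $\int|F-F*\ffi_l|(1+|x|)^\Gamma\d x\leq C2^{-\Gamma'j/2}$. The function
$$
\ffi*\psi_{j-l}(x)=\int_N\bigl(\ffi(xh^{-1})-\ffi(x)\bigr)\psi_{j-l}(h)\d h
$$
has mean zero, is supported in $\{|x|\leq1/2\}$ and has $C^1$ norm at most $C2^{l-j}$. It thus belongs to $C2^{-j/2}\TT$. By \eqref{eq:conv},
\begin{align*}
\bigl|(F*\psi_j)_k[\mu](x)\bigr|\leq{}&C\int_N|(F-F*\ffi_l)_k(h)|\,\Omega_{k+j}(xh)\d h\\
&+C2^{-j/2}\int_N|F_k(h)|\,\Omega_{k+l}(xh)\d h.
\end{align*}
Lemma \ref{lem:use}(i) and the choice of $\eta$ now give
$$
\int_N\bigl|(F*\psi_j)_k[\mu]\bigr|\,w_k\leq C2^{-\Gamma'j/4}(I_{k+j}+I_{k+l}).
$$
The sum over $j,k\geq0$ is at most $C\norm{\mu}$, by Proposition \ref{prop:weights}(ii).

\medskip

\noindent{\sl Large scales.}
Put $m_k=\ffi_k[\mu]$. Since $F$ has mean zero,
$$
(F*\ffi)_k[\mu](x)=\int_NF(\zeta)\bigl(m_k(xh)-m_k(x)\bigr)\d\zeta,\qquad h=\delta_{2^{-k}}\zeta.
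$$
Let $J=J(\zeta)\geq0$ be the least integer with $2^{-J}|\zeta|\leq1/2$. For every $i$ we have $|m_{i+1}-m_i|=|\psi_i[\mu]|\leq C\Omega_i$.
Moreover, $\ffi(n^{-1}\,\cdot\,)-\ffi\in C\TT$ when $|n|\leq1/2$, so that $|m_{k-J}(xh)-m_{k-J}(x)|\leq C\Omega_{k-J}(x)$. Therefore
$$
|m_k(xh)-m_k(x)|\leq C\sum_{i=k-J}^k\bigl(\Omega_i(x)+\Omega_i(xh)\bigr).
$$
Since $2^J\leq4(1+|\zeta|)$, Lemma \ref{lem:use}(i) gives
$$
\int_N|m_k(xh)-m_k(x)|\,w_k(x)\d x\leq C(1+|\zeta|)^{3\eta}\sum_{i=k-J}^kI_i.
$$
For $i<0$ we have $I_i\leq\norm{\mu}$. The sum of the right-hand side over $k\geq0$ is thus at most
$$
C(1+|\zeta|)^{3\eta}(J+1)^2\norm{\mu}\leq C(1+|\zeta|)^\Gamma\norm{\mu}.
$$
Integration against $|F(\zeta)|$ completes the proof.
\end{proof}

\section{Rays of finite variation for Poisson integrals}
\label{sec:pos}

We return to the symmetric space $X$ and come to the first main result.

\begin{theorem}
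\label{th:pos}
Let $X$ be a symmetric space of non-compact type and let $H\in\fa^+$. Let $u$ be a bounded real harmonic function on $X$,
or the Poisson integral of a finite positive measure on $\bb$. Then the set of $b\in\bb$ such that
$$
\int_0^\infty\bigl|\nabla u\bigl(\gamma_{b,H}(t)\bigr)\bigr|\d t<\infty
$$
has Hausdorff dimension $\dim\bb$ in every non-empty open subset of $\bb$.
\end{theorem}

\begin{proof}
By Furstenberg's theorem, adding a constant reduces the first case to the second. So let $u$ be the Poisson integral of $\tilde\mu\geq0$.

Rescale $H$ so that $\beta(H)\geq1$ for all positive roots $\beta$. Conjugation by $\exp((\log r)H)$ defines dilations $\delta_r$ of $N$ as in Section \ref{sec:homo}.
Put $a_k=\exp(-k(\log2)H)$, so that $a_kna_k^{-1}=\delta_{2^{-k}}n$. There is $C_0$ such that
\begin{equation}
\label{eq:close}
\dist(na_ko,n'a_ko)\leq C_0\qquad\mbox{whenever }d(n,n')<2^{-k}.
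\end{equation}

Inside the given open set, choose non-empty open sets $V\Subset V'\Subset V''\Subset N$.
Write $u=u_1+u_2$, where $u_1$ is the Poisson integral of the restriction of $\tilde\mu$ to $V''$. Let $\mu$ be this restriction divided by $P$.
It is a finite positive measure with compact support in $N$. Let $w_k$ and $\nu$ be given by Proposition \ref{prop:weights} for $\mu$ and a small $\eta$.
We claim that, for $i=1,2$ and every $R>0$,
\begin{equation}
\label{eq:claim}
\sum_{k\geq0}\int_V\ \sup_{B_X(na_ko,R)}|\nabla u_i|\ \d\nu(n)<\infty.
\end{equation}
By Lemma \ref{lem:geod}(i), this implies that the integral in the theorem is finite at $b=nb_0$ for $\nu$-almost every $n\in V$.
As $\nu(V)>0$, Lemma \ref{lem:use}(iii) shows that the good set has dimension at least $\dim\bb-\eta$ in $V$. Letting $\eta\to0$ gives the theorem.

\medskip

\noindent{\sl Proof of \eqref{eq:claim} for $u_1$.}
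For $s=n_1a\in S$, the measure $s_*\omega$ has the density
$$
P^{(s)}(\zeta)=\pp(so,\zeta)P(\zeta)=e^{-2\rho(\log a)}P(a^{-1}n_1^{-1}\zeta a)
$$
on $N$. The density of $(na_ks)_*\omega$ is then $P^{(s)}_k(n^{-1}\zeta)$, so that
$$
u_1(na_kso)=P^{(s)}_k[\mu](n).
$$
Let $(Z_j)$ be an orthonormal frame of left-invariant vector fields on $S$, and let $F^{j,s}$ be the derivative of $P^{(s)}$ along $Z_j$ in the variable $s$. Then
$$
|\nabla u_1|(na_kso)\leq\sum_j\bigl|F^{j,s}_k[\mu](n)\bigr|.
$$
Let $s$ range over the compact set $S_R=\{s:\dist(so,o)\leq R+C_0+1\}$. The first formula for $P^{(s)}$ gives $|F^{j,s}|\leq C_RP$.
Since $\int P^{(s)}=1$, we have $\int F^{j,s}=0$. The second formula shows that $\nabla F^{j,s}$ has polynomial growth, of a degree independent of $R$.
By \eqref{eq:moment}, there is $\Gamma$, independent of $R$, such that $F^{j,s}\in C_R\ff_\Gamma$. We require $\eta$ to satisfy the condition of Proposition \ref{prop:kernel} for this $\Gamma$.

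By \eqref{eq:interior} and \eqref{eq:close}, if $d(n,n')<2^{-k}$, then
$$
\sup_{B_X(na_ko,R)}|\nabla u_1|\leq C_R\sum_j\int_{S_R}\bigl|F^{j,s}_k[\mu](n')\bigr|\d s,
$$
where $\mathrm{d}s$ is left Haar measure. We apply Lemma \ref{lem:use}(ii), sum over $k$ and use Proposition \ref{prop:kernel}. This gives \eqref{eq:claim}.

\medskip

\noindent{\sl Proof of \eqref{eq:claim} for $u_2$.}
For large $k$, the $2^{-k}$-neighborhood of $V$ lies in $V'$. By \eqref{eq:harnack}, \eqref{eq:close} and Lemma \ref{lem:use}(ii), the $k$-th term of \eqref{eq:claim} is then at most
$$
C_R2^{\eta k}\int_{V'}u_2(na_ko)\d n\leq C_R2^{\eta k}\int_{\{\kappa\in K\,:\,\kappa b_0\in V'\}}u_2(\kappa a_ko)\d\kappa.
$$
The last step uses Lemma \ref{lem:geod}(i), \eqref{eq:har" "nack} and the fact that $P$ is bounded below on $V'$.

Let $r>0$ be the distance in $\bb$ between $V'$ and $\bb\setminus V''$. If $b\notin V''$ and $\kappa b_0\in V'$, then $\kappa^{-1}b$ is at distance at least $r$ from $b_0$.
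Also, $\kappa\mapsto\kappa^{-1}b$ sends the Haar probability measure of $K$ to $\omega$. Hence, for some $r'>0$,
\begin{align*}
\int_{\{\kappa b_0\in V'\}}\pp(\kappa a_ko,b)\d\kappa
&\leq\int_{\{\dist(b',b_0)\geq r\}}\pp(a_ko,b')\d\omega(b')\\
&\leq\int_{|\zeta|\geq r'}P_k(\zeta)\d\zeta\leq C2^{-2\Gamma k},
\end{align*}
by \eqref{eq:moment}. Integrating in $b$ against $\tilde\mu$, we see that the $k$-th term is $O(2^{(\eta-2\Gamma)k})$, which is summable.
\end{proof}

\begin{remark}
Since \eqref{eq:claim} holds for every $R$, the gradient is also integrable along every ray that stays at bounded distance from one of the rays found in the proof.
The origin $o$ therefore plays no role. We make no claim about directions $H$ on the walls of the chamber.
\end{remark}

For the polydisc, the theorem takes the form of Rudin's original question.

\begin{corollary}
Let $u$ be a positive function on $\D^n$ that is harmonic in each variable. The set of points $\zeta$ of the torus with
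$\int_0^1|\nabla u(r\zeta)|\d r<\infty$, where $\nabla$ is the Euclidean gradient, has Hausdorff dimension $n$ in every non-empty open subset of the torus.
\end{corollary}

\begin{proof}
Such a function is the Poisson integral of a positive measure on the torus. The curves $r\mapsto r\zeta$ are reparametrized geodesics with a common regular direction.
Along them, the invariant gradient is comparable to $(1-r)|\nabla u|$ and the length element is comparable to $\mathrm{d}r/(1-r)$.
\end{proof}

\section{Positive harmonic functions in higher rank}
\label{sec:neg}

We now prove that Theorem \ref{th:pos} does not extend to all positive harmonic functions, even if one is free to choose the ray
and keeps only the derivative along it.

\begin{theorem}
\label{th:neg}
Let $X$ be a symmetric space of non-compact type of rank at least two. There is a positive harmonic function $u$ on $X$ such that,
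for every geodesic ray $\gamma$,
$$
\int_0^\infty\Bigl|\frac{\mathrm{d}}{\mathrm{d}t}u\bigl(\gamma(t)\bigr)\Bigr|\d t=\infty.
$$
\end{theorem}

The proof occupies this section. In what follows $\eps>0$ is small, and constants do not depend on $\eps$ unless we say so.

\subsection{Harmonic functions with two spectral parameters}

Fix a simple root $\alpha$. The commutator $[\fn,\fn]$ lies in the sum of the other root spaces. So there is a homomorphism $\xi:N\to\R$ whose differential vanishes
on all root spaces but that of $\alpha$, with $\sum_i(Y_{\alpha,i}\xi)^2=|\alpha|^2$. We also put $y=e^{\alpha(h)}$.

Let $\lambda\in\fa$ satisfy $|\lambda|=|\rho|$, and let $\sigma(\lambda)=\scal{\lambda,\alpha}/|\alpha|^2$. Then \eqref{eq:lap} gives
$$
\Delta\bigl(e^{\scal{\rho-\lambda,h}}v(\xi,y)\bigr)
=|\alpha|^2e^{\scal{\rho-\lambda,h}}\bigl((y\partial_y)^2-2\sigma(\lambda)y\partial_y+y^2\partial_\xi^2\bigr)v.
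$$
As $\alpha$ is simple, $\sigma_0:=\sigma(\rho)=(m_\alpha+2m_{2\alpha})/2\geq1/2$, where $m_\alpha$ and $m_{2\alpha}$ are the multiplicities.

The vector $\rho$ is a combination of all the simple roots with positive coefficients. Since the rank is at least two, it is not parallel to $\alpha$.
The restriction of $\sigma$ to the sphere $|\lambda|=|\rho|$ therefore has a non-zero differential at $\rho$. We may thus choose $\lambda$ on this sphere with
$$
\sigma(\lambda)=\sigma_0+\eps,\qquad|\lambda-\rho|\leq C\eps.
$$
By \eqref{eq:ext}, for bounded functions $f_1,f_2\geq0$ on $\R$, the function
\begin{equation}
\label{eq:U}
U\bigl(n\exp(h)o\bigr)=E_{\sigma_0}f_1(\xi,y)+e^{\scal{\rho-\lambda,h}}E_{\sigma_0+\eps}f_2(\xi,y)
\end{equation}
is harmonic and non-negative on $X$.

\begin{definition}
A \emph{principal line} is a curve of the form
$$
\ell(y)=n\exp\Bigl(h_0+\frac{\log y}{\scal{\alpha,\rho}}\,\rho\Bigr)o,\qquad0<y\leq1,
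$$
where $n\in N$, $h_0\in\fa$ and $\alpha(h_0)=0$. We call $|h_0|$ its \emph{offset}.
\end{definition}

Since $|\lambda|=|\rho|$, we have $\scal{\rho-\lambda,\rho}=|\rho-\lambda|^2/2$. Along a principal line, \eqref{eq:U} becomes
\begin{equation}
\label{eq:line}
U\bigl(\ell(y)\bigr)=E_{\sigma_0}f_1(\xi,y)+e_0\,y^\vartheta E_{\sigma_0+\eps}f_2(\xi,y),
\end{equation}
where $\xi=\xi(n)$ is fixed and
$$
e_0=e^{\scal{\rho-\lambda,h_0}},\qquad0<\vartheta=\frac{|\rho-\lambda|^2}{2\scal{\alpha,\rho}}\leq C\eps^2.
$$

\subsection{A walk in the plane}

On $\R^2$, consider the convex function and the vector field
$$
\Phi(p,q)=p^2+q^4,\qquad\mathcal{V}(p,q)=\frac{\eps^{5/6}}{|q|+\eps^{1/3}}\,(2q^3,-p).
$$
The field is tangent to the level curves of $\Phi$. It is longest near $q=0$, where these curves are flat.

\begin{lemma}
\label{lem:walk}
On $\{\Phi\leq2\}$, the field $\mathcal{V}$ is $1$-Lipschitz and $|\mathcal{V}|\leq C\eps^{1/2}$. If $1\leq\Phi(v)\leq2$, $\mathcal{V}(v)=(a,b)$ and $|s|\leq2$, then
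$$
0\leq\Phi\bigl(v+s\mathcal{V}(v)\bigr)-\Phi(v)\leq C\eps^{5/3}
\qquad\mbox{and}\qquad|a|+\eps|b|\geq c\,\eps^{3/2}.
$$
\end{lemma}

\begin{proof}
The scalar factor in $\mathcal{V}$ is at most $\eps^{1/2}$ and is $\eps^{1/6}$-Lipschitz. For small $\eps$, this gives the first assertion.

Let $v=(p,q)$. Since $\nabla\Phi\cdot\mathcal{V}=0$, the increment of $\Phi$ is non-negative by convexity, and equals
$$
s^2a^2+6s^2q^2b^2+4s^3qb^3+s^4b^4.
$$
This is at most $C\eps^{5/3}$, because $|a|+|qb|\leq C\eps^{5/6}$ and $|b|\leq C\eps^{1/2}$.

Finally, $\Phi(v)\geq1$ forces $|p|\geq1/2$ or $|q|\geq1/2$. In both cases $2|q|^3+\eps|p|\geq c(|q|+\eps^{1/3})^3$. Hence
$$
|a|+\eps|b|\geq c\,\eps^{5/6}(|q|+\eps^{1/3})^2\geq c\,\eps^{3/2}.\qedhere
$$
\end{proof}

\subsection{Harmonic functions with large variation}

\begin{notation}
Put $M=M(\eps)=\eps^{-8}$ and $T=T(\eps)=\lfloor c_1\eps^{-5/3}\rfloor$. Here $c_1$ is so small that $T$ times the bound $C\eps^{5/3}$ of Lemma \ref{lem:walk} is at most $1$.
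For a function $f$ of $y$, let
$$
W_\eps(f)=\sum_{k=1}^T\ \osc_{M^{-k}\leq y\leq2M^{-k}}f(y).
$$
This is a semi-norm. Since the intervals are disjoint, it is at most the total variation of $f$ on $(0,2\eps^8]$.
Summing a geometric series, we also see that, for any $\delta>0$,
\begin{equation}
\label{eq:negl}
f(y)=\mathrm{const}+O(y^\delta)\quad\Longrightarrow\quad\lim_{\eps\to0}W_\eps(f)=0.
\end{equation}
\end{notation}

\begin{proposition}
\label{prop:block}
For every small $\eps$ there is a harmonic function $U_\eps\geq0$ on $X$, with $U_\eps(o)\leq14$, that has the following properties.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item On every principal line $\ell$ of offset at most $\eps^{-1/12}$, we have $W_\eps(U_\eps\circ\ell)\geq c\,\eps^{-1/12}$.
\item On the same lines, the oscillation of $U_\eps\circ\ell$ on $[\eps^4,1]$ is at most $C\eps$.
\item For fixed $\eps$, $W_{\eps'}(U_\eps\circ\ell)\to0$ as $\eps'\to0$, uniformly over principal lines of bounded offset.
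\end{enumerate}
\end{proposition}

\begin{proof}
Recall the function $g$ of Section \ref{sec:half}, for which $|g|\leq2$ and $|g'|\leq3$.

\medskip

\noindent{\sl Construction of $U_\eps$.}
Define $v_k=(p_k,q_k):\R\to\R^2$ by $v_0=(1,0)$ and
$$
v_k(\xi)=v_{k-1}(\xi)+g(M^k\xi)\,\mathcal{V}\bigl(v_{k-1}(\xi)\bigr),\qquad1\leq k\leq T.
$$
By Lemma \ref{lem:walk} and the choice of $T$, we have $1\leq\Phi(v_k)\leq2$ for all $k\leq T$. In particular $|p_k|,|q_k|\leq2$.
Writing $\mathcal{V}(v_{k-1})=(a_k,b_k)$, we have, at every point of $\R$,
\begin{equation}
\label{eq:step}
|a_k|+\eps|b_k|\geq c\,\eps^{3/2}.
\end{equation}
The Lipschitz constant $L_k$ of $v_k$ satisfies $L_k\leq3L_{k-1}+C\eps^{1/2}M^k$, so $L_k\leq M^k$ by induction.
Thus $a_k$ and $b_k$ are $M^{k-1}$-Lipschitz, and they are bounded by $1/2$. Put $\tilde b_k=M^{-\vartheta k}b_k$ and
$$
f_1(\xi)=5+\sum_{k=1}^T\bigl(a_k(\xi)-\tilde b_k(\xi)\bigr)g(M^k\xi),\qquad
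f_2(\xi)=2+\sum_{k=1}^Tb_k(\xi)g(M^k\xi).
$$
Then $f_2=2+q_T$ takes values in $[0,4]$. Next, $|\sum a_k\,g(M^k\xi)|=|p_T-1|\leq3$. As the factors $M^{-\vartheta k}$ decrease and lie in $(0,1)$,
Abel's inequality gives $|\sum\tilde b_k\,g(M^k\xi)|\leq\max_k|q_k|\leq2$. So $f_1$ takes values in $[0,10]$.

Let $U_\eps$ be the function \eqref{eq:U} with these data. It is harmonic and non-negative, and $U_\eps(o)\leq14$.

\medskip

\noindent{\sl Proof of Property (i).}
Since $\vartheta T\log M\leq C\eps^{1/3}\log(1/\eps)$, we have $|b_k|/2\leq|\tilde b_k|\leq|b_k|$. The bound on the offset gives
\begin{equation}
\label{eq:e0}
|e_0-1|\leq C\eps^{11/12}.
\end{equation}
Fix $k$, let $y=\tau M^{-k}$ with $1\leq\tau\leq2$, and put $\theta=M^k\xi$. We apply Lemma \ref{lem:frozen} to the $j$-th terms of $f_1$ and $f_2$, with $\Lambda=M^j$ and $L=2M^{j-1}$.
We use part (i) for $j<k$, part (ii) for $j=k$ and part (iii) for $j>k$. Each error is $O(M^{-1/2})$, and $TM^{-1/2}=O(\eps^2)$. Hence
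\begin{align*}
E_{\sigma_0}f_1(\xi,y)&=\mathrm{const}+(a_k-\tilde b_k)E_{\sigma_0}g(\theta,\tau)+O(\eps^2),\\
E_{\sigma_0+\eps}f_2(\xi,y)&=2+q_{k-1}+b_kE_{\sigma_0+\eps}g(\theta,\tau)+O(\eps^2).
\end{align*}
Here the coefficients are evaluated at $\xi$, and ``const'' means independent of $\tau$.

We insert this in \eqref{eq:line}. Using $y^\vartheta=M^{-\vartheta k}(1+O(\eps^2))$ and Taylor's formula in $\sigma$, we obtain
\begin{align*}
U_\eps\bigl(\ell(y)\bigr)=\mathrm{const}&+\bigl(a_k+(e_0-1)\tilde b_k\bigr)E_{\sigma_0}g(\theta,\tau)\\
&+e_0\,\eps\,\tilde b_k\,\partial_\sigma E_\sigma g(\theta,\tau)\big|_{\sigma=\sigma_0}+O(\eps^2).
\end{align*}
By \eqref{eq:e0},
$$
|a_k|+\eps|b_k|\leq C\eps^{-1/12}\Bigl(\bigl|a_k+(e_0-1)\tilde b_k\bigr|+e_0\,\eps\,|\tilde b_k|\Bigr).
$$
Lemma \ref{lem:indep} and \eqref{eq:step} now show that the oscillation over $1\leq\tau\leq2$ is at least $c\eps^{19/12}-C\eps^2$.
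The second term is negligible for small $\eps$. Summing over the $T$ values of $k$ gives
$$
W_\eps(U_\eps\circ\ell)\geq c\,\eps^{19/12-5/3}=c\,\eps^{-1/12}.
$$

\medskip

\noindent{\sl Proof of Property (ii).}
For $M^{-1/2}=\eps^4\leq y\leq1$, we apply Lemma \ref{lem:frozen}(iii) to all the terms. This gives $U_\eps(\ell(y))=5+2e_0y^\vartheta+O(\eps^2)$.
On this interval, $y^\vartheta=1+O(\eps^2\log(1/\eps))$.

\medskip

\noindent{\sl Proof of Property (iii).}
By \eqref{eq:line} and Lemma \ref{lem:frozen}(i), $U_\eps(\ell(y))=f_1(\xi)+O(y^{1/2}+y^\vartheta)$, with a constant that depends only on $\eps$ and on a bound for the offset.
We conclude by \eqref{eq:negl}.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{th:neg}]
Using Proposition \ref{prop:block}(iii), choose small numbers $\eps_1>\eps_2>\cdots$ inductively, so that $\eps_j^{-1/12}\geq4^j$ and, for all $i<j$,
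\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $W_{\eps_j}(U_{\eps_i}\circ\ell)\leq1$ on every principal line of offset at most $j$;
\item $\eps_j^4\leq M(\eps_i)^{-T(\eps_i)}$ and $\eps_jT(\eps_i)\leq1$.
\end{enumerate}
By Harnack's theorem, $u_1=\sum_{j\geq1}2^{-j}U_{\eps_j}$ converges locally uniformly to a non-negative harmonic function.

Let $\ell$ be a principal line, and let $j$ be at least its offset. For $i<j$, the quantity $W_{\eps_j}(U_{\eps_i}\circ\ell)$ is at most $1$ by (a).
For $i>j$, it is at most $C\eps_iT(\eps_j)\leq C$, by (b) and Proposition \ref{prop:block}(ii). Together with Proposition \ref{prop:block}(i), this gives
\begin{equation}
\label{eq:big}
W_{\eps_j}(u_1\circ\ell)\geq c\,2^j-C.
\end{equation}

To handle the other directions, we add the function
$$
u_2\bigl(n\exp(h)o\bigr)=\int_{|\lambda|=|\rho|}e^{\scal{\rho+\lambda,h}}\d\lambda,
$$
where $\mathrm{d}\lambda$ is surface measure. It is positive, and harmonic by \eqref{eq:lap}. Since $\scal{\rho+\lambda,\rho}\geq0$ on the sphere,
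$u_2\circ\ell$ is a positive non-decreasing function of $y\in(0,1]$. It thus has finite variation.
So $u=u_1+u_2$ is a positive harmonic function and, by \eqref{eq:big},
\begin{equation}
\label{eq:infinite}
\lim_{j\to\infty}W_{\eps_j}(u\circ\ell)=\infty\qquad\mbox{on every principal line }\ell.
\end{equation}

Suppose that $u\circ\gamma$ has finite variation for some unit speed ray $\gamma$. Then $u\circ\gamma$ is bounded.
Let $n,h_1,H_1$ be given by Lemma \ref{lem:geod}(ii), and put $\tilde\gamma(t)=n\exp(h_1+tH_1)o$. By \eqref{eq:harnack}, $u\circ\tilde\gamma$ is bounded too.

If $H_1\neq-\rho/|\rho|$, then $\scal{\rho+\lambda,H_1}>0$ for all $\lambda$ near $|\rho|H_1$. Hence $u_2(\tilde\gamma(t))\to\infty$, a contradiction.

So $H_1=-\rho/|\rho|$. For large $t$, $\tilde\gamma$ is then a principal line $\ell$, with parameter $y=e^{\alpha(h_1+tH_1)}$.
No root vanishes at $H_1$, so $\dist(\gamma(t),\tilde\gamma(t))=O(y^\delta)$ for some $\delta>0$.
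By \eqref{eq:harnack} and the boundedness of $u\circ\gamma$, we get $u(\gamma(t))-u(\ell(y))=O(y^\delta)$.
By \eqref{eq:negl}, $\limsup_jW_{\eps_j}(u\circ\ell)$ is at most the total variation of $u\circ\gamma$. This contradicts \eqref{eq:infinite}.
\end{proof}

In rank one, all positive harmonic functions are Poisson integrals of positive measures. Theorems \ref{th:pos} and \ref{th:neg} therefore give the following answer to our question.

\begin{corollary}
Let $X$ be a symmetric space of non-compact type. Every bounded real harmonic function on $X$ has finite variation along some geodesic ray.
The same holds for every positive harmonic function on $X$ if and only if $X$ has rank one.
\end{corollary}

\end{document}
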